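# A short proof of the pointwise definable extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamkins, Linetsky and Reitz proved that every countable model of Gödel–Bernays set theory has an extension with the same ordinals in which every set and class is definable without parameters. The core of their proof merges countably many classes into one, using an infinite sequence of perfect-tree fusions and partially generic branches. We replace it by a single forcing, whose conditions mark nodes of a forest so that no marked node has a marked child. An elementary retagging lemma shows that ZFC is preserved, and the classes are recovered by fixed, explicit formulas. We give a complete proof of all four parts of their main theorem.

## 1. Introduction

A structure is *pointwise definable* if each of its elements is definable without parameters. GBC is Gödel–Bernays set theory with global choice. A countable model $(M,S)$ of GBC has countably many sets and countably many classes. Models need not be well-founded.

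**Main Theorem** (Hamkins–Linetsky–Reitz [HLR]).

1. If ZFC is consistent, it has continuum many non-isomorphic pointwise definable models.
2. If ZFC has a transitive model, it has continuum many transitive pointwise definable models.
3. Every countable model of ZFC has a pointwise definable class forcing extension.
4. Every countable model $(M,S)$ of GBC extends to a model of GBC with the same ordinals in which every set and class, including each member of $S$, is first-order definable without parameters.

### Previous work

Part (1) goes back to Myhill [My], and (2) is folklore. Part (3) builds on Simpson [Si]. It was also noted by Enayat [E] and, for transitive models, by David [D]. Part (4) is the main contribution of [HLR], and its proof has two stages.

The first stage finds one predicate $Y$ such that $(M,Y)\models\mathrm{ZFC}$ and every class in $S$ is definable from $Y$. This result is due to S. Friedman, and the proof adapts Kossak and Schmerl [KS, Theorem 6.5.6]; see also [W]. One builds an infinite descending sequence of perfect class trees. Each is obtained from its predecessor by a fusion of length Ord through the $\Sigma_n$-definable dense classes, and is then thinned to code one class. The common branch is only partially generic. Verifying ZFC therefore requires level-by-level refinements of three forcing lemmas, which [HLR] state without proof. The classes are recovered by reconstructing the trees one after another.

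The second stage uses four class forcings: one for GCH, Simpson's forcing, an Easton product, and an iteration for $V=\mathrm{HOD}$. The authors observe that Simpson's step can be omitted and the last two interleaved. These economies leave the first stage intact, and I know of no later simplification of it. Hamkins [H] gives a different method for pointwise definable end extensions, but it adds ordinals.

### What is new

For $Z\subseteq M$, let
$$J(Z)=\{x:\ \text{there is no } y \text{ with } (x,y)\in Z\},$$
and let $J^n$ be the $n$-th iterate of $J$. Put $[\alpha,x]=\{\varnothing,(\alpha,x)\}$. This set determines $\alpha$ and $x$. It is not a Kuratowski pair, since it contains $\varnothing$.

**Theorem A.** Let $M$ be countable, and let $A_0,A_1,\ldots\subseteq M$ satisfy $(M,A_0,\ldots,A_n)\models\mathrm{ZFC}$ for every $n$. Then there is $Y\subseteq M$ such that $(M,Y)\models\mathrm{ZFC}$ and, for every $n$,
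$$A_n=\{x:\ \exists\alpha\ [\alpha,x]\in J^n(Y)\}.$$

The contribution of this paper is this explicit form of the Friedman–Kossak–Schmerl theorem and its short proof. The proof uses one partial order and an ordinary generic. It needs no perfect trees, fusion, partial genericity, partial truth predicates or complexity bounds on forcing relations. Its key step, Lemma 3, is modelled on Steel's retagging lemma [St]. Hiding a relation behind alternating quantifiers is an idea familiar from Marker extensions [Ma].

The rest of the paper uses known methods and is included to make the proof complete. Section 2 recalls forcing with a predicate [Fef, Fel]. Section 4 carries out the second stage by one iteration of McAloon's type [Mc, R], arranged to need no GCH. Section 5 uses Simpson's idea for parts (1)–(3). We use no result of [HLR]. Besides textbook set forcing, we quote only the standard preservation theorem for closed iterations, stated in Section 4.

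**Conventions.** The notation $(M,A,\ldots)\models\mathrm{ZFC}$ means that the predicates are allowed in Separation and Collection. Set-theoretic notions are computed in $M$ unless otherwise stated, and an element of $M$ is identified with the collection of its members. Formulas are standard. Lists such as $A_0,A_1,\ldots$ are indexed by the standard natural numbers.

## 2. Forcing a predicate

Let $M\models\mathrm{ZFC}$ be countable. Let $P\subseteq M$ be a collection of functions, called *conditions*, which contains $\varnothing$ and is ordered by extension. We do not assume that $(M,P)\models\mathrm{ZFC}$. Suppose that a map definable in $M$ assigns a set $Y_p\in M$ to each condition $p$, with $Y_p\subseteq Y_q$ whenever $p\subseteq q$.

Consider sentences in the language $\{\in,Y\}$, with parameters from $M$, built using $\neg,\vee,\exists$. Define forcing by the usual clauses:

- $p\Vdash a\in b$ iff $a\in b$, and $p\Vdash a=b$ iff $a=b$;
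- $p\Vdash Y(a)$ iff $a\in Y_p$;
- $p\Vdash\varphi\vee\psi$ iff $p\Vdash\varphi$ or $p\Vdash\psi$;
- $p\Vdash\exists x\,\varphi(x)$ iff $p\Vdash\varphi(a)$ for some $a\in M$;
- $p\Vdash\neg\varphi$ iff no condition $q\supseteq p$ forces $\varphi$.

Forcing persists to extensions. For each formula $\varphi$, the relation $p\Vdash\varphi(\bar a)$ is definable in $(M,P)$.

A chain $p_0\subseteq p_1\subseteq\cdots$ is *generic* if it meets every dense subset of $P$ definable with parameters in $(M,P)$. By countability, every condition begins a generic chain. Put $Y=\bigcup_iY_{p_i}$. Then
$$(M,Y)\models\varphi\quad\Longleftrightarrow\quad\text{some }p_i\text{ forces }\varphi. \tag{T}$$
This follows by induction on $\varphi$. For negation, the conditions that *decide* $\varphi$, meaning that they force $\varphi$ or $\neg\varphi$, are dense. By persistence, the chain cannot force both.

**Lemma 1.** Suppose that $(M,P)\models\mathrm{ZFC}$ and that $P$ is closed under unions of chains belonging to $M$. Then $(M,Y)\models\mathrm{ZFC}$ for every generic chain. Consequently $\varnothing\Vdash\neg\neg\sigma$ for every axiom $\sigma$ of ZFC in the language $\{\in,Y\}$.

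*Proof.* Fix $u\in M$ and a formula $\psi(x)$ with parameters. The conditions deciding $\psi(x)$ for all $x\in u$ are dense: well-order $u$, decide the instances in turn, and take unions at limits. Ordinary choice suffices for this. Indeed, we can work inside a sufficiently large $V_\beta$, with $\beta$ a limit of cofinality greater than $|u|$, in which every condition has an extension deciding any given instance.

Some $q$ in the generic chain therefore decides all the instances. By (T),
$$\{x\in u:(M,Y)\models\psi(x)\}=\{x\in u:q\Vdash\psi(x)\}\in M.$$
This proves Separation. Now suppose that $\psi(x)$ is $\exists y\,\chi(x,y)$ and holds for all $x\in u$. Then for each $x\in u$ there is $y$ with $q\Vdash\chi(x,y)$. Collection in $(M,P)$ gives a set containing such witnesses, and (T) yields Collection in $(M,Y)$.

Finally, every condition begins a generic chain, so no condition forces the negation of an axiom. ∎

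## 3. Proof of Theorem A

A *node* of *level* $k$ is a pair $(k,z)\in M$ with $k\in\omega^M$. Declare that
$$(k,(x,y))\ \text{ is a child of }\ (k+1,x).$$
Each node has at most one parent. A *root* is a node with no parent, that is, a node $(k,z)$ in which $z$ is not an ordered pair. Each set $\omega\times V_\alpha$ is closed under taking parents.

A *prescription* is a collection $X\subseteq M$ of roots such that $X\cap(\omega\times V_\alpha)\in M$ for every $\alpha$. Say that a function $p$ *marks* $v$ if $p(v)=1$. Let $P_X$ consist of all functions $p:\omega\times V_\alpha\to2$ in $M$, for arbitrary ordinals $\alpha$, such that:

- **(a)** a root in the domain of $p$ is marked exactly when it belongs to $X$;
- **(b)** no marked node has a marked child.

Clearly $P_X$ contains $\varnothing$ and is closed under unions of chains in $M$. The predicate $Y$ sees only the bottom level:
$$Y_p=\{z:p\text{ marks }(0,z)\}.$$

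The first lemma says that the bottom level determines the higher ones.

**Lemma 2.** Let $K$ be the collection of nodes marked in a generic chain for $P_X$, and let $K_n=\{z:(n,z)\in K\}$. Then the roots in $K$ are exactly the members of $X$, and $K_n=J^n(Y)$ for every standard $n$.

*Proof.* A condition $p$ with domain $\omega\times V_\alpha$ extends to any larger domain $\omega\times V_\beta$: among the new nodes, mark just those in $X$. The result $p^\beta$ belongs to $M$ because $X$ is a prescription. It satisfies (b), since a marked child must lie in $\operatorname{dom}p$, and then so does its parent. By genericity, every node eventually enters the domain. Thus (a) gives the first assertion.

Fix a node $u=(n+1,x)$. We claim that the conditions marking $u$ or one of its children are dense. Given $p$, we may assume that $u\in\operatorname{dom}p=\omega\times V_\alpha$ and that $u$ is unmarked. Its child $v=(n,(x,\alpha))$ lies outside $\operatorname{dom}p$. Choose $\beta$ with $v\in\omega\times V_\beta$. The condition $p^\beta$ marks neither $u$ nor any child of $v$, so we may alter it by marking $v$. This proves the claim.

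By the claim and (b), $u\in K$ iff no child of $u$ is in $K$. In other words, $K_{n+1}=J(K_n)$. Since $K_0=Y$, the lemma follows. ∎

The second lemma says that a single sentence nevertheless sees only finitely many levels. The *depth* of a sentence is the maximum number of nested negations in it.

**Lemma 3 (retagging).** Let $X$ and $X'$ be prescriptions that agree on levels $\le k$. Let $p\in P_X$ and $p'\in P_{X'}$ have the same domain and agree on levels $\le k$. Then $p$ and $p'$, in their respective orders, force the same sentences of depth $\le k$.

*Proof.* Use induction on the sentence, for all $k,X,X',p,p'$ at once. Atomic sentences depend only on level $0$, and the steps for $\vee$ and $\exists$ are immediate.

Consider $\neg\psi$, where $\psi$ has depth $\le k-1$. By symmetry and the induction hypothesis, it suffices to prove the following: for every $q\supseteq p$ in $P_X$, there is $q'\supseteq p'$ in $P_{X'}$ that has the same domain as $q$ and agrees with $q$ on levels $<k$.

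Call the nodes of $\operatorname{dom}q\setminus\operatorname{dom}p$ *new*. Extend $p'$ to $q'$ by two rules:

- on new nodes of level $<k$, copy $q$;
- among new nodes of level $\ge k$, mark just those in $X'$.

Then $q'$ belongs to $M$, satisfies (a) for $X'$, and agrees with $q$ on levels $<k$. Moreover, every node of level $k$ marked by $q'$ is marked by $q$, because $p'$ agrees with $p$, and $X'$ with $X$, on that level.

To check (b), suppose that $q'$ marks both a node $v$ and its parent $u$. Then $v$ is new, since otherwise $p'$ would mark both. As $v$ is not a root, it was marked by the first rule and has level $<k$. Hence $u$ has level $\le k$. But then $q$ marks both $u$ and $v$, a contradiction. ∎

*Proof of Theorem A.* Choose $\alpha_0<\alpha_1<\cdots$ cofinal in the ordinals of $M$, and put
$$X=\{(n,[\alpha_n,x]):\ n\text{ standard},\ x\in A_n\}.$$
Only finitely many $n$ contribute to any $\omega\times V_\alpha$, so $X$ is a prescription. Let $Y$ come from a generic chain for $P_X$. Every $(n,[\alpha,x])$ is a root, so Lemma 2 gives
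$$[\alpha,x]\in J^n(Y)\quad\Longleftrightarrow\quad\alpha=\alpha_n\text{ and }x\in A_n.$$
This yields the required definition of $A_n$.

Let $\sigma$ be an axiom of ZFC in the language $\{\in,Y\}$, and let $k$ be the depth of $\neg\neg\sigma$. Let $X'$ be the part of $X$ on levels $\le k$. Then $P_{X'}$ is definable with parameters in $(M,A_0,\ldots,A_k)$, so Lemma 1 gives $\varnothing\Vdash\neg\neg\sigma$ in $P_{X'}$. By Lemma 3, the same holds in $P_X$. By (T), $(M,Y)\models\sigma$. ∎

## 4. Removing the predicate

We use iterations $\mathbb P=\bigcup_\alpha\mathbb P_\alpha$ of set forcings $\dot{\mathbb Q}_\alpha$, of length Ord, with inverse limits at all limit ordinals. Here $\mathbb P_\alpha$ consists of the conditions of length at most $\alpha$, and $G_\alpha=G\cap\mathbb P_\alpha$. Over an ill-founded model, generic extensions are formed as usual from equivalence classes of names.

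**Standard fact.** Let $(M,Y)\models\mathrm{ZFC}$ be countable, with a definable global well-order. Suppose that it defines such an iteration and an increasing sequence of regular cardinals $\kappa_\alpha$, where $|\mathbb P_\alpha|<\kappa_\alpha$ and $\dot{\mathbb Q}_\alpha$ is forced to be ${<}\kappa_\alpha$-directed closed. If $G$ is generic over $(M,Y)$, then $M[G]=\bigcup_\alpha M[G_\alpha]$ is a model of ZFC with the same ordinals as $M$. Every sequence of ordinals of length $<\kappa_\alpha$ in $M[G]$ belongs to $M[G_\alpha]$.

The factor lemma and the closure of the tails are in [J, Chapter 21]. Preservation of the axioms by such *progressively closed* iterations is [R, Theorem 95]. The proof in [HLR] relies on the same preservation theorem.

**Proposition B.** Let $(M,Y)\models\mathrm{ZFC}$ be countable, with a definable global well-order. Then it has a class forcing extension $N\models\mathrm{ZFC}$ in which $M$, $Y$ and a surjection $\mathrm{Ord}\to N$ are definable without parameters. The defining formulas do not depend on $(M,Y)$. In particular, if $(M,Y)$ is pointwise definable, so is $N$.

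*Proof.* We write $M$, $Y$ and the generic filter itself into the continuum function.

**The iteration.** Order $M$ by rank, breaking ties by the well-order. This gives a definable bijection $e:\mathrm{Ord}\to M$ such that $e(\beta)\in e(\gamma)$ implies $\beta<\gamma$. Hence $e(\gamma)$ has rank at most $\gamma$. Let $\langle\beta,\gamma\rangle$ denote Gödel pairing, and put
$$\lambda_\alpha=\beth_{\omega\cdot\alpha+\omega},\qquad \kappa_\alpha=\lambda_\alpha^+,\qquad \theta_\alpha=(2^{\kappa_\alpha})^{++}.$$
At stage $\alpha$, ask the following question.

| Stage | Question |
|---|---|
| $\alpha=3\cdot\langle\beta,\gamma\rangle$ | Is $e(\beta)\in e(\gamma)$? |
| $\alpha=3\cdot\xi+1$ | Is $e(\xi)\in Y$? |
| $\alpha=3\cdot\xi+2$ | Is $e(\xi)\in G_\alpha$? |

Then force with one of two Cohen posets, computed in $M[G_\alpha]$.

- If the answer is yes, use $\operatorname{Add}(\kappa_\alpha^+,1)$, which forces $2^{\kappa_\alpha}=\kappa_\alpha^+$.
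- If the answer is no, use $\operatorname{Add}(\kappa_\alpha,\theta_\alpha)$. This has the $(2^{\kappa_\alpha})^+$-chain condition and adds $\theta_\alpha$ subsets of $\kappa_\alpha$, so it forces $2^{\kappa_\alpha}>\kappa_\alpha^+$.

Both posets are ${<}\kappa_\alpha$-directed closed. In forming the iteration, use $e$ to choose one name from each class of equivalent names.

We check inductively that $|\mathbb P_\alpha|<\lambda_\alpha$. Given this bound, $\mathbb P_\alpha$ preserves the cardinals from $\lambda_\alpha$ upward and the value of $2^{\kappa_\alpha}$, which justifies the description above. The next iterand has size at most $\theta_\alpha^{\kappa_\alpha}=\theta_\alpha$, and counting names gives $|\mathbb P_{\alpha+1}|\le\theta_\alpha<\lambda_{\alpha+1}$. At a limit $\alpha$, put $\nu=\beth_{\omega\cdot\alpha}$. Then $|\mathbb P_\alpha|\le\nu^{|\alpha|}\le2^\nu<\lambda_\alpha$.

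The standard fact now applies. Take any generic $G$, and let $N=M[G]$.

**Reading the answers.** In $M[G_\alpha]$, the cardinal $\lambda_\alpha$ is still a strong limit with successor $\kappa_\alpha$. This remains true in $N$, which has no further sequences of ordinals of length $\le\lambda_\alpha$.

The uncountable strong limit cardinals of $M$ are the $\lambda_\alpha$ and their limits, and every strong limit cardinal of $N$ is one in $M$. So the two models have the same strong limit cardinals. The definition of $\alpha\mapsto\kappa_\alpha$ therefore gives the same map in both.

Likewise, $N$ and $M[G_{\alpha+1}]$ have the same sequences of ordinals of length $\le\lambda_{\alpha+1}$, so they agree on whether $2^{\kappa_\alpha}=\kappa_\alpha^+$. Thus the class of stages with answer yes is defined in $N$, without parameters, by
$$Z=\{\alpha:2^{\kappa_\alpha}=\kappa_\alpha^+\}.$$

**Decoding.** In $N$, the map $e$ is defined by the recursion
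$$e(\gamma)=\{e(\beta):\beta<\gamma,\ 3\cdot\langle\beta,\gamma\rangle\in Z\}.$$
If $e(\xi)$ is a condition, its length is at most its rank, and hence at most $\xi$. So $e(\xi)\in G$ iff $e(\xi)\in G_{3\cdot\xi+2}$. Consequently
$$M=\operatorname{ran}e,\qquad Y=\{e(\xi):3\cdot\xi+1\in Z\},\qquad G=\{e(\xi):3\cdot\xi+2\in Z\}.$$
Every element of $N$ is the value under $G$ of a name in $M$. Sending $\xi$ to the value of $e(\xi)$, or to $\varnothing$ if $e(\xi)$ is not a name, therefore defines a surjection $\mathrm{Ord}\to N$. None of these definitions has parameters or depends on $(M,Y)$.

If $(M,Y)$ is pointwise definable, relativizing its definitions shows that every ordinal is definable in $N$ without parameters. By the surjection, so is every element of $N$. ∎

## 5. Proof of the Main Theorem

**Part (4).** List $S$ as $A_0,A_1,\ldots$ and apply Theorem A. Every member of $S$ is then definable without parameters in $(M,Y)$. Since $S$ contains a global well-order and all singletons, $(M,Y)$ has a definable global well-order and is pointwise definable.

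Proposition B gives a pointwise definable $N\models\mathrm{ZFC}$, with the same ordinals as $M$, in which $M$ and $Y$ are definable. Let $S'$ be the family of classes definable in $N$ with parameters. Then $S\subseteq S'$. Also $(N,S')\models\mathrm{GBC}$, with global choice supplied by the definable surjection $\mathrm{Ord}\to N$. Each parameter can be replaced by its definition, so every member of $S'$ is definable without parameters. ∎

**Part (3).** Here the predicate must come from a forcing definable in $M$, so we use a form of Simpson's argument [Si] in place of Theorem A. We insert an arbitrary real $z\in2^\omega$ into the construction, for use in (1) and (2).

Let $M\models\mathrm{ZFC}$ be countable. Let $P$ be the class of all sequences of ordinal length in $M$, with $Y_p=p$. List all pairs $(\varphi_n,a_n)$ for which
$$D_n=\{p\in P:M\models\varphi_n(p,a_n)\}$$
is dense. Every element of $M$ occurs as some $a_n$, since the formula may be trivial. Put $p_0=\varnothing$. To obtain $p_{n+1}$, append the single entry $(z(n),a_n)$ to $p_n$, and then take an extension in $D_n$ of least possible length.

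This chain is generic. By density, its union $U_z$ maps the ordinals onto $M$, and so defines a global well-order. By Lemma 1, $(M,U_z)\models\mathrm{ZFC}$.

By induction, each $p_n$, $z(n)$ and $a_n$ is definable in $(M,U_z)$ without parameters, by a formula independent of $z$. Indeed,
$$(z(n),a_n)=U_z(\operatorname{dom}p_n),$$
and $p_{n+1}$ is the shortest initial segment $p$ of $U_z$ that properly extends $p_n$ and satisfies $\varphi_n(p,a_n)$. Thus $(M,U_z)$ is pointwise definable.

Proposition B gives a pointwise definable model $N_z=M[U_z][G]$ of ZFC. It is a generic extension of $M$ by the two-step class forcing $P*\dot{\mathbb P}$. ∎

**Parts (1) and (2).** The definitions of $M$ and $U_z$ in $N_z$ do not depend on $z$. So for each $n$ there is a sentence, independent of $z$, that holds in $N_z$ exactly when $z(n)=1$. The continuum many models $N_z$ therefore have pairwise different theories.

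If ZFC is consistent, start with any countable model $M$. This proves (1). If ZFC has a transitive model, start with a countable transitive $M$. Each $N_z$ has the same ordinals as $M$, so it is well-founded and isomorphic to a transitive model. This proves (2). ∎
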